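# Balancing a link one strut at a time: an elementary proof of the criticality criterion for the Gehring problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarella, Fu, Kusner, Sullivan and Wrinkle proved that a link is critical for the Gehring ropelength problem if and only if its curvature is balanced by a positive measure on its struts. We give a short proof that uses no separation, extension or multiplier theorem. Struts are chosen greedily, expanding a square shows that the forces cancel on average, and the limiting frequencies give the balancing measure. The same argument yields their abstract Kuhn–Tucker theorem and their criterion for links with endpoints and obstacles. We also answer their question of whether, with finitely many obstacles, a critical link can fail to be strongly critical.

## 1. The theorem

Let $L$ be a rectifiable link with at least two components, parametrized by arclength as $\gamma:M\to\mathbb R^3$. Here $M$ is a finite disjoint union of circles, and a component of length zero is treated as a single point. A component may meet itself but not another component. Write $T=\gamma'$, and let $\ell$ be the total length.

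Let $P$ be the compact space of unordered pairs $\{x,y\}$ of points on different components of $M$. The *link-thickness* is
$$\tau=\operatorname{Thi}(\gamma)=\min_P|\gamma(x)-\gamma(y)|>0 .$$
The pairs attaining the minimum are the *struts*. They form a nonempty compact set $S$.

Let $X=C^\infty(M,\mathbb R^3)$. For $\xi\in X$, write $\delta_\xi\operatorname{Len}$ and $\delta^+_\xi\operatorname{Thi}$ for the right derivatives at $t=0$ of the length and thickness of $\gamma+t\xi$. Their existence is shown in §3.1. Put
$$n(x,y)=\frac{\gamma(x)-\gamma(y)}{|\gamma(x)-\gamma(y)|},\qquad A\xi\{x,y\}=\langle \xi(x)-\xi(y),\,n(x,y)\rangle .$$

All measures below are finite Radon measures. A positive measure $\mu$ on $S$ exerts on $M$ the *strut force*
$$(A^*\mu)(E)=\int_S\big(1_E(x)-1_E(y)\big)\,n(x,y)\,d\mu ,$$
so that $\int_M\langle\xi,dA^*\mu\rangle=\int_S A\xi\,d\mu$.

The *curvature force* $\mathcal K$ is the distributional derivative of $T$. The link has *finite total curvature* when $\mathcal K$ is a measure, that is, when $T$ has bounded variation. This is the standard analytic form of Milnor's definition by inscribed polygons; see [15] and the remark in §4.

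**Theorem 1** (Balance criterion; [1, Theorem 6.1, Corollary 6.3, Proposition 6.6]). *The following are equivalent.*

- **(a)** *No $\xi\in X$ has both $\delta_\xi\operatorname{Len}<0$ and $\delta_\xi^+\operatorname{Thi}>0$.*
- **(b)** *$L$ is critical: $\delta_\xi\operatorname{Len}<0$ implies $\delta_\xi^+\operatorname{Thi}<0$.*
- **(c)** *$L$ is strongly critical: there is $\varepsilon>0$ such that $\delta_\xi\operatorname{Len}=-1$ implies $\delta_\xi^+\operatorname{Thi}\le-\varepsilon$.*
- **(d)** *$L$ is balanced: there is a positive measure $\mu$ on $S$ with $\delta_\xi\operatorname{Len}=\int_S A\xi\,d\mu$ for all $\xi\in X$.*
- **(e)** *$L$ has finite total curvature, and $-\mathcal K=A^*\mu$ for some positive measure $\mu$ on $S$.*

Conditions (b)–(e) are those of [1]. We add the formally weaker (a) because it is all the proof needs.

## 2. Previous work and what is new

The proof in [1] differentiates thickness by Clarke's theorem [4] and then applies an infinite-dimensional Kuhn–Tucker theorem [1, Theorem 5.4]. To prove the latter, the authors take a sequence minimizing the distance between a subspace and an orthant in a Banach space, and normalize it in two steps. They apply Hahn–Banach to each term, pass to a weak\* limit, and show that the limit is nondegenerate and positive. A further argument shows that critical links are strongly critical.

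The later papers [2, 3] quote these results, and I know of no other published proof of the criterion. One can shorten the argument by quoting a general duality theorem. Candidates are Luenberger's multiplier theorem [6, p. 249], the Bauer–Namioka form of Hahn–Banach [7, V.5.4], and Pardon's Farkas lemma [8, Theorem 4.2]. The existence of the multiplier then lies inside the quoted theorem, whose proof needs separation, extension, or a variational problem over a space of measures.

**What is new** is a proof of the full criterion that needs none of these.

| Step | In [1] | Here |
|---|---|---|
| Derivative of thickness | Clarke's theorem | two inequalities |
| Existence of the multiplier | minimizing sequence, Hahn–Banach, Alaoglu, Riesz | a recursion in $\mathbb R^m$ and Helly's selection theorem |
| Positivity of the multiplier | a separate mass estimate | automatic, since frequencies are nonnegative |
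| Critical implies strongly critical | a separate argument | follows from one cycle of implications |

The whole proof of Theorem 1 is §3. Sections 4 and 5 recover the companion results of [1] and add the sharp constants. Section 6 answers a question left open in [1, §8].

**Credit for the ingredients.** Lemma 2 is a case of Danskin's theorem [5]. The statement of Lemma 3 is a known form of Gordan's alternative [9]. Its recursion is Rosenblatt's perceptron rule, with the estimate from Novikoff's convergence proof [11]. Such recursions have been used to match moments [12] and have been related to separation and to Gordan's theorem [13, 14]. Treating the objective as one more constraint goes back to John [10], and dilation is used as a thickening motion in [1]. Both lemmas are proved here in full.

Beyond basic real analysis we use one textbook fact.

> **Compactness.** The probability measures $\pi$ on a compact Hausdorff space $Z$ form a compact set in the weakest topology making $\pi\mapsto\int v\,d\pi$ continuous for every $v\in C(Z)$.

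For links, $Z$ is homeomorphic to a compact subset of Euclidean space. The topology is then metrizable, and the fact is Helly's selection theorem [16, §29]. The general case [17, Theorems 5.18 and 7.2], on which [1] also relies, is needed only to state Theorem 5 for nonmetrizable spaces.

## 3. Proof of Theorem 1

### 3.1. First variations

**Lemma 2.** *Let $h,b$ be continuous functions on a nonempty compact metric space, and let $Q$ be the set where $h$ is minimal. If $h_t=h+tb+o(t)$ uniformly as $t\downarrow0$, then*
$$\lim_{t\downarrow 0}\frac{\inf h_t-\min h}{t}=\min_Q b .$$

*Proof.* The error term changes the infimum by $o(t)$, so assume $h_t=h+tb$. Let $p_t$ minimize $h_t$, and let $q$ minimize $b$ on $Q$. The inequalities $h(q)\le h(p_t)$ and $h_t(p_t)\le h_t(q)$ give
$$b(p_t)\le\frac{\min h_t-\min h}{t}\le b(q).$$
They also give $h(p_t)\to h(q)$. So every cluster point of $p_t$ lies in $Q$, and $\liminf b(p_t)\ge b(q)$. ∎

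The expansion $|p+tu|=|p|+t\langle u,p/|p|\rangle+O(t^2)$ is uniform when $u$ is bounded and $|p|$ is bounded away from zero. Apply it with $p=T$ and integrate. Then apply it with $p=\gamma(x)-\gamma(y)$ and use Lemma 2 on $P$. This gives
$$\delta_\xi\operatorname{Len}=f(\xi):=\int_M\langle T,\xi'\rangle\,ds,\qquad \delta^+_\xi\operatorname{Thi}=\min_S A\xi. \tag{1}$$

### 3.2. The greedy choice

**Lemma 3.** *Let $Z$ be a compact Hausdorff space, and let $V\subset C(Z)$ be a linear subspace in which every function is $\le0$ at some point. Then some probability measure $\pi$ on $Z$ satisfies $\int v\,d\pi=0$ for all $v\in V$.*

*Proof.* Take $v_1,\dots,v_m\in V$. Put $F=(v_1,\dots,v_m):Z\to\mathbb R^m$ and $R=\max|F|$.

Start with $w_0=0\in\mathbb R^m$. Given $w_k$, the function $\langle w_k,F\rangle$ belongs to $V$, so it is $\le 0$ at some point $z_{k+1}$. Set $w_{k+1}=w_k+F(z_{k+1})$. Then
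$$|w_{k+1}|^2=|w_k|^2+2\langle w_k,F(z_{k+1})\rangle+|F(z_{k+1})|^2\le|w_k|^2+R^2 .$$
Hence $|w_k|\le R\sqrt k$. The average $\pi_k$ of the unit point masses at $z_1,\dots,z_k$ therefore satisfies
$$\Big|\int F\,d\pi_k\Big|=\frac{|w_k|}{k}\le\frac{R}{\sqrt k}.$$
So any finitely many of the closed conditions $|\int v\,d\pi|\le\varepsilon$, where $v\in V$ and $\varepsilon>0$, can be met by one probability measure. By compactness, all of them can. ∎

### 3.3. The equivalences

Condition (a) says that every trial motion has a defect: it fails to shorten the link, or it fails to lengthen some strut. The recursion repeatedly finds a defect and adds a correction for it. The frequencies of the defects will be the multipliers.

**(a) ⇒ (d).** Add an isolated point to $S$ to form $Z=S\sqcup\{*\}$. For $\xi\in X$, define $v_\xi\in C(Z)$ by
$$v_\xi=A\xi\ \text{ on } S,\qquad v_\xi(*)=-f(\xi).$$
These functions form a linear space. By (1) and (a), none of them is positive everywhere. Lemma 3 gives a probability measure $\pi$ on $Z$ such that, with $\lambda=\pi\{*\}$,
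$$\lambda f(\xi)=\int_S A\xi\,d\pi\qquad\text{for all }\xi\in X. \tag{2}$$

Choose $\eta\in X$ with $\max|\eta-\gamma|<\tau/2$. Since $A\gamma=\tau$ on $S$, we have $A\eta>0$ on $S$. If $\lambda$ were zero, then $\pi(S)=1$ and (2) would fail for $\xi=\eta$. So $\lambda>0$, and $\mu=\lambda^{-1}\pi|_S$ balances $L$.

**(d) ⇒ (c).** If $\mu=0$, then $f=0$ and (c) is vacuous. Otherwise $f(\xi)=-1$ gives
$$-1=\int_S A\xi\,d\mu\ \ge\ \mu(S)\min_S A\xi .$$
By (1), condition (c) holds with $\varepsilon=1/\mu(S)$.

**(c) ⇒ (b) ⇒ (a).** The first implication follows by rescaling $\xi$, and the second is immediate.

**(d) ⇔ (e).** By the definition of the distributional derivative, $f=-\mathcal K$. So the identity in (d) says exactly that $-\mathcal K=A^*\mu$. It forces $\mathcal K$ to be a measure, because $A^*\mu$ is one.

This proves Theorem 1. ∎

## 4. Consequences

Parts 1 and 2 below are in [1, Propositions 6.5 and 6.6], and the argument for part 2 is essentially the one given there.

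**Corollary 4.**

1. *If $L$ minimizes length among $C^0$-nearby links of thickness at least $\tau$, then $L$ is critical.*
2. *A critical link is $C^1$.*
3. *Every balancing measure has total mass $\ell/\tau$. If $L$ is critical and $\ell>0$, the largest constant in (c) is $\varepsilon=\tau/\ell$.*

*Proof.* 1. If $\xi$ violates (a), then $\gamma+t\xi$ is both shorter and thicker than $\gamma$ for small $t>0$.

2. Since $T$ has bounded variation, it has left and right limits $T^-$ and $T^+$ at each point $x$. By (e), its jump there is
$$J=T^+-T^-=-\int n(x,y)\,d\mu ,$$
where the integral runs over the struts $\{x,y\}$ containing $x$. For each such strut, $s\mapsto|\gamma(s)-\gamma(y)|$ has a local minimum at $x$. Hence $\langle n,T^+\rangle\ge0\ge\langle n,T^-\rangle$, and $|J|^2=-\int\langle n,J\rangle\,d\mu\le0$. So $T$ has no jumps.

3. Mollify $\gamma$ to get $\eta_k\in X$ with $\eta_k\to\gamma$ uniformly and $\eta_k'\to T$ in $L^1$. Then $f(\eta_k)\to\ell$, and $A\eta_k\to\tau$ uniformly on $S$. Thus (d) gives $\ell=\tau\mu(S)$, and §3.3 gives (c) with $\varepsilon=\tau/\ell$. The fields $-\eta_k/f(\eta_k)$ show that no larger constant works. ∎

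*Remark (Milnor's definition).* Finiteness of $\kappa=|\mathcal K|(M)$ directly bounds the turning of inscribed polygons. Take $T$ right-continuous, so that $|T|=1$ everywhere. Suppose the nonzero edges of an inscribed polygon span disjoint open arcs $I_j$, and choose $s_j\in I_j$. The mean of $T$ over $I_j$ is within $|\mathcal K|(I_j)$ of $T(s_j)$. So the unit edge direction $u_j$ is within $2|\mathcal K|(I_j)$ of $T(s_j)$. Hence $\sum|u_{j+1}-u_j|\le5\kappa$, and the turning angles sum to at most $5\pi\kappa/2$.

## 5. The abstract theorem and generalized links

The next result is [1, Theorem 5.4], with the exact relation between $\varepsilon$ and the mass added. We write $z^-=\max(-z,0)$ and use the supremum norm.

**Theorem 5.** *Let $X$ be any real vector space and $Y$ a compact Hausdorff space. Let $f:X\to\mathbb R$ and $A:X\to C(Y)$ be linear. For each $\varepsilon>0$, the following are equivalent.*

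- **(i)** *$\|(A\xi)^-\|\ge\varepsilon$ whenever $f(\xi)=-1$.*
- **(ii)** *There is a positive measure $\mu$ on $Y$, of mass at most $1/\varepsilon$, with $f(\xi)=\int_Y A\xi\,d\mu$ for all $\xi\in X$.*

*Proof.* If (ii) holds and $f(\xi)=-1$, then $1=-\int A\xi\,d\mu\le\|(A\xi)^-\|/\varepsilon$.

Assume (i). Extend $A\xi$ by zero to $Z=Y\sqcup\{*\}$, and put $v_\xi=A\xi-\varepsilon f(\xi)$. If $f(\xi)\ge0$, then $v_\xi(*)\le0$. If $f(\xi)<0$, then (i) applied to $\xi/|f(\xi)|$ gives a point of $Y$ where $v_\xi\le0$. Lemma 3 gives a probability measure $\pi$ on $Z$ with $\int_Y A\xi\,d\pi=\varepsilon f(\xi)$ for all $\xi$. Take $\mu=\varepsilon^{-1}\pi|_Y$. ∎

The Hausdorff assumption is the usual convention for Radon measures. If "positive measure" is read as "positive linear functional on $C(Y)$", the same proof works without it.

A *generalized link* [1, §8] may have arc components, with each endpoint confined to an affine subspace. Its $i$th component must lie in $\{g_{ij}\ge0\}$ for finitely many $C^1$ obstacle functions $g_{ij}$, each having $0$ as a regular value. A field is *compatible* if it is tangent to the prescribed subspace at each endpoint. Let $X$ now be the space of smooth compatible fields.

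Put $O(\gamma)=\min_{i,j}\min_{x\in M_i}g_{ij}(\gamma(x))$. The *wall struts* form the disjoint union $W$ of the sets $\{x\in M_i:g_{ij}(\gamma(x))=0\}$. Extend $A\xi$ to $Y=S\sqcup W$ by
$$A\xi(x)=\langle\xi(x),\nabla g_{ij}(\gamma(x))\rangle .$$
Correspondingly, a wall strut contributes the force $\nabla g_{ij}\,d\mu$ to $A^*\mu$.

By Lemma 2,
$$D(\xi):=\min\big(\delta_\xi^+\operatorname{Thi},\ \delta_\xi^+O\big)=\min_Y A\xi . \tag{3}$$
Only active constraints count here. The thickness entry is omitted if there is one component, the obstacle entry is omitted if no obstacle is touched, and $\min\emptyset=+\infty$.

The link is *critical* if $D<0$ on $\{f=-1\}$. It is *strongly critical* if $D\le-\varepsilon$ there for some $\varepsilon>0$. As in [1], the measure $\mathcal K$ includes an atom equal to the inward unit tangent at each endpoint.

**Corollary 6** ([1, Theorem 8.4]). *A generalized link is strongly critical if and only if it has finite total curvature and there is a positive measure $\mu$ on $S\sqcup W$ with $-\mathcal K=A^*\mu$ as functionals on continuous compatible fields.*

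*Proof.* By (3) and Theorem 5, strong criticality is equivalent to the existence of $\mu\ge0$ with $f(\xi)=\int_Y A\xi\,d\mu$ on $X$.

Given such a $\mu$, fields supported away from the endpoints show that $T'=-A^*\mu$ in the interior of $M$. So $T$ has bounded variation.

Whenever $T$ has bounded variation, integration by parts gives $f(\xi)=-\int\langle\xi,d\mathcal K\rangle$. The two balance identities therefore agree on $X$. Finally, $X$ is uniformly dense in the continuous compatible fields: approximate smoothly, then correct the endpoint values on each arc by an affine function of arclength. ∎

If some $\eta\in X$ has $A\eta>0$ on $Y$, the argument of §3.3 applies with this $\eta$ and with $Y$ in place of $S$. It shows that critical links and local minima are then strongly critical, which is [1, Proposition 8.1].

## 6. Critical does not imply strongly critical

In [1, §8] the authors ask whether strong criticality is stronger than criticality when there are only finitely many obstacles. It is.

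**Proposition 7.** *There is a smooth generalized link with two polynomial obstacles that is critical but not strongly critical.*

*Proof.* Let the first component be $\gamma(s)=(\cos s,\sin s,0)$, with obstacle functions
$$g_1(p)=p_3,\qquad g_2(p)=\tfrac12(1-p_1)(p_1^2+p_2^2-1)-p_3 .$$
Both vanish on the circle, and neither has a critical point. Let the second component be the segment from $(-2,0,0)$ to $(-3,0,0)$, with fixed endpoints and no obstacles. It contributes nothing to $f$. The only strut joins $\gamma(\pi)$ to $(-2,0,0)$.

Along the circle put $r=\langle\xi,\gamma\rangle$ and $z=\xi_3$. Then $f(\xi)=\int r\,ds$. On the two families of wall struts, $A\xi$ equals
$$z\qquad\text{and}\qquad(1-\cos s)\,r-z .$$
If $D(\xi)\ge0$, adding these shows that $r\ge0$ except possibly at $s=0$. Hence $f(\xi)\ge0$, and the link is critical.

For $0<a<1$, choose a smooth function $\varphi$ supported in $[-a,a]$ with $0\le\varphi\le1/a$ and $\int\varphi\,ds=1$. Let $\xi=-\varphi\gamma$ on the circle and $\xi=0$ on the segment. Then $f(\xi)=-1$, while
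$$D(\xi)\ge-\frac{1-\cos a}{a}\ge-\frac a2 .$$
Letting $a\to0$ shows that the link is not strongly critical. ∎
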